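\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title{Optimal Forecast Tests and Persuasion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An expert with a stake in a decision issues probability forecasts, which the decision-maker checks with a statistical test of his choice. The test must pass every honest expert. How far can it restrain a biased one? We answer this question for every Borel family of environments, allowing nonstationary processes, private signals, and actions that affect the state. A profile of bounds on the expert's long-run payoff can be enforced by a test if and only if, under every prior, its mean is at least the value of dynamic Bayesian persuasion. A likelihood-ratio test against a single rival forecaster always suffices. It follows that the least misreporting a test can guarantee equals the error the decision-maker would make by predicting without the expert. For stationary ergodic environments, one explicit test is optimal for all processes and all payoffs at once.
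\end{abstract}

\maketitle

\section{Introduction}

An investor who buys forecasts from an analyst knows that she earns a commission when he invests. He cannot inspect her model or her sources. He can compare her forecasts with what happens, and dismiss her if the two disagree. Since he does not want to dismiss an honest analyst, he must use a test that correct forecasts pass. The analyst knows the test and picks the most profitable forecasts that survive it.

\citet{JP} solve the analyst's problem when the test is calibration and the states are stationary and ergodic. She can pool periods with different conditional probabilities, and she earns the value of a static persuasion problem. They leave open which tests would make truthful forecasting optimal and which would limit misreporting. They also raise the cases of arbitrary processes and of actions that affect the state. Behind these questions is the decision-maker's design problem: among all tests that honest experts pass, which is best, and what does it leave to the expert?

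We solve this problem. A sender knows the environment and may observe private signals. A receiver knows only a family to which the environment belongs. The family is unrestricted apart from measurability. The sender's payoff may depend on the entire play, provided that it is unaffected by changes in the forecasts that vanish on average.

One way of misleading the receiver is safe against every test. The sender can imitate an honest expert who knows less than she does, by reporting the posterior beliefs of a Bayesian who starts from some prior and sees a garbling of her information. Choosing the garbling is a dynamic persuasion problem. Our main result (Theorem~\ref{thm:main}) says that this is the only obstacle to test design. Fix a bound on the sender's payoff in each environment. If no prior and no persuasion policy exceed these bounds on average, then a single test enforces them in every environment against every strategy. The test compares the likelihood of the data under her forecasts with its likelihood under one rival forecaster who hears them.

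The difficulty is that the receiver moves first. Given a false strategy, it is easy to find a test that exposes it. Here one test must handle uncountably many environments and strategies, whose deviations can start arbitrarily late. Long-run payoffs are discontinuous in the sender's strategy, so the usual minimax theorems do not apply. We adapt the proof of Frostman's lemma in geometric measure theory to show that, if every test can be evaded, then one mixture of environments and strategies holds every rival to polynomial growth of the likelihood ratio on sufficiently valuable plays. On those plays the forecasts have cumulative squared distance $O(\log T)$ from Bayesian posteriors.

The theorem determines when truthfulness can be obtained. Some test makes truthful forecasting optimal exactly when full disclosure solves the persuasion problem under every prior (Corollary~\ref{cor:main}). If the receiver wants to bound the distance between forecasts and truth regardless of the sender's motives, the best bound equals the error of the best predictor who has no expert (Theorem~\ref{thm:honest}). In this sense, a test can extract only what the receiver could have learned from the states.

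For stationary ergodic environments we identify an optimal test explicitly (Theorem~\ref{thm:stat}). It checks calibration after each finite pattern of recent actions and states, and it depends on neither the process nor the payoffs. In the setting of \citet{JP}, it removes the entire gain from strategic forecasting. With private signals, a gain can survive every test, and we characterize it by a linear program over stationary processes.

Section~\ref{sec:model} sets up the game. Section~\ref{sec:results} states the three theorems and works through an application. Section~\ref{sec:finite} gives a finite-sample counterpart. Section~\ref{sec:lit} reviews earlier work, and Section~\ref{sec:conc} concludes. Complete proofs are in Appendix~\ref{sec:proofs}.

\section{Dynamic testing game}\label{sec:model}

There are a finite set of states $\Omega$, a finite set of actions $A$, and a countable set of signals $S$. In period $t=1,2,\dots$, the sender (she) privately observes $s_t\in S$. She announces a forecast $f_t\in\Delta(\Omega)$ and recommends an action $a_t\in A$, which the receiver (he) takes. The state $\omega_t$ is then drawn and publicly observed. We call $(a_t,f_t,\omega_t)_{t\ge1}$ the \emph{record}. We write $\delta_\omega$ for the point mass at $\omega$, and $\|\cdot\|$ and $\|\cdot\|_2$ for the $\ell_1$ and Euclidean norms.

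An \emph{environment} $\theta$ specifies, for every $t$, the law of $s_t$ given $(s_i,a_i,\omega_i)_{i<t}$, and the law $p_t$ of $\omega_t$ given these variables and $(s_t,a_t)$. Environments range over a nonempty standard Borel space $\Theta$, and these conditional probabilities are Borel functions of $\theta$. The sender knows $\theta$ and the receiver knows $\Theta$. Forecasting is \emph{truthful} if $f_t=p_t$ for all $t$.

A pure strategy $\sigma$ assigns a pair $(a_t,f_t)$ to each history $(s_1,\omega_1,\dots,\omega_{t-1},s_t)$. There are countably many histories, so the set $\Sigma$ of pure strategies is compact and metrizable. A mixed strategy is a probability measure on $\Sigma$. Expectation under $(\theta,\sigma)$ is denoted by $\E_{\theta,\sigma}$.

\medskip
\textbf{Tests:} The receiver announces a set of records that he will accept. He must accept an honest expert however much or little she knows.

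\begin{definition}
A law $Q$ of the record is \emph{Bayesian} if, for every $t$,
\[
Q(\omega_t=\cdot\mid a_{\le t},f_{\le t},\omega_{<t})=f_t\qquad Q\text{-a.s.}
\]
A \emph{test} is a Borel set $\cT$ of records such that $Q(\cT)=1$ for every Bayesian law $Q$.
\end{definition}

This is the usual requirement that a test pass the truth.\footnote{Under a Bayesian law, generate $(a_t,f_t)$ from the past record and an independent uniform variable. Conditional on all these variables, the forecasts are functions of past states and are the true conditional probabilities. It is therefore equivalent to require passing only for laws of the latter kind.}

\medskip
\textbf{Payoffs:} A sender who fails receives $0$. A sender who passes receives $\Phi\in[0,1]$, a Borel function of $\theta$ and of the play $(s_t,a_t,f_t,\omega_t)_{t\geq 1}$. Her value against $\cT$ is
\[
U(\cT,\theta):=\sup_{\sigma\in\Sigma}\E_{\theta,\sigma}[\Phi\,\one_{\cT}].
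\]
Mixed strategies do not raise this value.

\begin{definition}\label{def:longrun}
$\Phi$ is a \emph{long-run payoff} if it is unchanged when $(f_t)$ is replaced by any $(f_t')$ with $\frac1T\sum_{t\le T}\|f_t-f'_t\|\to0$, all other arguments being fixed.
\end{definition}

Outside Section~\ref{sec:finite}, we assume that $\Phi$ is a long-run payoff. Its dependence on the environment, signals, actions and states is unrestricted. One example is $\liminf_T\frac1T\sum_{t\le T}v(\omega_t,f_t)$ for a continuous $v$ with values in $[0,1]$. For a second example, let $u_S,u_R:\Omega\times A\to[0,1]$ be stage payoffs, extended linearly to beliefs, and let
\[
R(f,a):=\max_{a'\in A}u_R(f,a')-u_R(f,a)
\]
be the receiver's loss from action $a$ at belief $f$. Set
\begin{equation}\label{eq:payoff}
\Phi=\Big(\liminf_{T\to\infty}\frac1T\sum_{t\le T}u_S(\omega_t,a_t)\Big)\,
\one\Big\{\frac1T\sum_{t\le T}R(f_t,a_t)\to0\Big\}.
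\end{equation}
Here the receiver takes forecasts at face value and insists that the recommendations be best responses to them, up to a vanishing average loss. This is a long-run form of breaking ties in the sender's favor.

\begin{example}\label{ex:market}
A market is good ($1$) or bad ($0$). It follows a stationary Markov chain that keeps its state with probability $0.8$. The receiver invests when he assigns probability at least $1/2$ to a good market, and the sender earns $1$ whenever he invests. The constant forecast $1/2$ is calibrated and induces investment in every period. The receiver can expose it by looking only at periods that follow a bad market. But the sender will adapt to this check, and to any further check he adds. We want to know what she retains against the best test.
\end{example}

\section{Main results}\label{sec:results}

We first define the persuasion benchmark. We then characterize what tests can enforce, and apply the characterization to truthfulness and to stationary environments.

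\subsection{Dynamic persuasion problem}

Suppose that $\theta$ is drawn from a prior $\pi\in\Delta(\Theta)$ and that the sender commits to a mixed strategy for each $\theta$. Together these define a \emph{scheme} $\zeta\in\Delta(\Theta\times\Sigma)$. The scheme is \emph{Bayesian} if the law of the record under it is Bayesian. The \emph{persuasion value} is
\[
\Per(\pi):=\sup\{\E_\zeta[\Phi]:\ \zeta\text{ is Bayesian and has marginal }\pi\text{ on }\Theta\}.
\]
No test appears in this problem. The sender commits to an information policy, the receiver observes her messages and the past states, and $f_t$ is his posterior. Truthful forecasting is always feasible, and we call it \emph{full disclosure}.

\subsection{Optimal tests}

Our tests round forecasts to increasingly fine grids. Let $\gamma_t(f)\in\Delta(\Omega)$ be proportional to $\omega\mapsto1+\lfloor 2^t|\Omega|f(\omega)\rfloor$. The range $G_t$ of $\gamma_t$ is a finite set of distributions with full support, and
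\begin{equation}\label{eq:round}
f(\omega)\le(1+2^{-t})\gamma_t(f)(\omega),\qquad \|f-\gamma_t(f)\|\le2^{1-t}.
\end{equation}
Put $g_t=\gamma_t(f_t)$. The \emph{rounded record} $(a_t,g_t,\omega_t)_{t\ge1}$ lies in the compact space $X=\prod_t(A\times G_t\times\Omega)$.

A \emph{rival} $r$ chooses a forecast $r_t\in\Delta(\Omega)$ as a function of $(a_{\le t},g_{\le t},\omega_{<t})$. Its likelihood ratio and the associated \emph{likelihood-ratio test} are
\[
L^r_T:=\prod_{t\le T}\frac{r_t(\omega_t)}{g_t(\omega_t)},\qquad
\cT_r:=\Big\{\sup_TL_T^r<\infty\Big\}.
\]
By \eqref{eq:round}, $L_T^r/\prod_{t\le T}(1+2^{-t})$ is a nonnegative supermartingale under every Bayesian law. The product is at most $e$, so $\cT_r$ is a test.

\begin{theorem}\label{thm:main}
Let $\Phi$ be a long-run payoff and let $b:\Theta\to\mathbb R$ be bounded and Borel. The following are equivalent.
\begin{enumerate}
\item[(i)] Some test $\cT$ satisfies $U(\cT,\theta)\le b(\theta)$ for every $\theta\in\Theta$.
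\item[(ii)] Some likelihood-ratio test satisfies these inequalities.
\item[(iii)] $\Per(\pi)\le\int b\,d\pi$ for every prior $\pi\in\Delta(\Theta)$.
\end{enumerate}
\end{theorem}

The proof rests on the following alternative.

\begin{lemma}\label{lem:frostman}
Let $Z$ be a nonempty standard Borel space. Let $z\mapsto\nu_z$ be a Borel map from $Z$ to the subprobability measures on $X$, and let $b:Z\to\mathbb R$ be bounded and Borel. At least one of the following holds.
\begin{enumerate}
\item[(a)] Some rival $r$ satisfies $\nu_z(\sup_TL_T^r<\infty)\le b(z)$ for every $z\in Z$.
\item[(b)] Some $\zeta\in\Delta(Z)$ satisfies $\int\nu_z\big(L_T^r=O(T^3)\big)\,d\zeta(z)>\int b\,d\zeta$ for every rival $r$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof sketch of Theorem~\ref{thm:main}]
A Bayesian scheme passes every test, so (i) implies (iii). To obtain (ii) from (iii), apply the lemma with $Z=\Theta\times\Sigma$, taking $\nu_z$ to be the law of the rounded record weighted by $\Phi$. Alternative (a) is statement (ii). Alternative (b) gives a scheme that withstands every rival, including the one who knows the scheme and reports the true posterior. Where that rival's likelihood ratio grows only polynomially, the sender's forecasts are close to the posteriors on average. Replacing her forecasts by the posteriors produces a Bayesian scheme that violates (iii).
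\end{proof}

\begin{corollary}\label{cor:main}
For every long-run payoff,
\[
\min_{\cT}\ \sup_{\theta\in\Theta}U(\cT,\theta)=\sup_{\pi\in\Delta(\Theta)}\Per(\pi).
\]
If the sender chooses only forecasts ($|A|=1$), then some test makes truthful forecasting optimal in every environment if and only if full disclosure attains $\Per(\pi)$ for every $\pi$.
\end{corollary}

\begin{proof}
For the first claim, take $b$ constant. For the second, let $b(\theta)$ be the expected payoff from truthful forecasting, which passes every test.
\end{proof}

The receiver need not wait forever to act. If he dismisses the sender as soon as $L^r_T\ge e/\alpha$, he enforces the same bounds. By the maximal inequality for nonnegative supermartingales, he dismisses an honest expert with probability at most $\alpha$.

Nor would he gain by asking for a complete theory at the outset, as in \citet{DF} and \citet{OS09}. Such a test assigns to each announced law $Q$ an acceptance set of $Q$-probability one. A sender who follows a Bayesian scheme can announce the law of the record under that scheme and pass, so (iii) remains necessary.

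Some insensitivity of payoffs to forecasts is needed. Suppose the states are fair coin tosses, there are no signals, and the sender is paid only for announcing $0.6$ in period 1. Every Bayesian scheme earns zero. Yet announcing $0.6$ once and $0.5$ thereafter passes every test, because the resulting law is absolutely continuous with respect to a Bayesian one.

\begin{example}\label{ex:static}
Let $C$ be a distribution on a finite set $D\subset\Delta(\Omega)$. Let $\Theta$ consist of the sequences $\theta\in D^{\N}$ with limiting empirical distribution $C$. Given $\theta$, states are independent with $\omega_t\sim\theta_t$, and there are no signals. Let $\Phi=\liminf_T\frac1T\sum_{t\le T}v(f_t)$ with $v$ continuous.

Under any Bayesian scheme and for any continuous $\psi$, the averages of $\psi(f_t)(\delta_{\omega_t}-f_t)$ and of $\psi(f_t)(\delta_{\omega_t}-\theta_t)$ vanish almost surely. Hence every limiting distribution of forecasts is a mean-preserving contraction of $C$. Under the prior $C^{\otimes\N}$, every such contraction is obtained by using a static signal independently in each period. The value in Corollary~\ref{cor:main} is therefore the static persuasion value with prior $C$. Thus no test improves on the benchmark of \citet{JP} when the receiver knows only the long-run frequencies of the conditional probabilities.
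\end{example}

\subsection{Enforcing truthfulness}

Let $|A|=1$, and suppose the receiver wants accurate forecasts whatever the sender's motives. Measure the distance from the truth by
\[
d(f,p):=\limsup_{T\to\infty}\frac1{2T}\sum_{t\le T}\|f_t-p_t\|_2^2\in[0,1].
\]
A test \emph{enforces truthfulness} if, in every environment and under every strategy, $d(f,p)=0$ almost surely on the event that the sender passes. A \emph{predictor} $\rho$ chooses $\rho_t\in\Delta(\Omega)$ as a function of $\omega_{<t}$ alone. The family $\Theta$ is \emph{learnable} if some predictor has $d(\rho,p)=0$ almost surely in every environment. Without private signals, this is almost weak merging in the sense of \citet{LS}.

\begin{theorem}\label{thm:honest}
For every family of environments with $|A|=1$,
\[
\min_{\cT}\ \sup_{\theta,\sigma}\ \E_{\theta,\sigma}\big[d(f,p)\one_{\cT}\big]
=\min_\rho\ \sup_\theta\ \E_\theta\big[d(\rho,p)\big].
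\]
In particular, some test enforces truthfulness if and only if $\Theta$ is learnable.
\end{theorem}

\begin{proof}[Proof sketch]
Bayesian forecasts are asymptotically at least as accurate as any predictor. Theorem~\ref{thm:main}, applied to the payoff $d(f,p)$, therefore bounds the left side by the right. It also supplies an optimal test of likelihood-ratio form. A forecaster who sees only past states can pass that test by randomizing, and so inherits the accuracy that the test guarantees. Her mean forecast is the required predictor.
\end{proof}

A test can thus oblige the sender to be as accurate as the receiver would be alone. It cannot oblige her to contribute more.

\subsection{Stationary environments}\label{sec:stat}

The rival in Theorem~\ref{thm:main} is not explicit, and it depends on the family and the payoff. Both drawbacks disappear under stationarity. Let $S$ be finite, let the payoff be \eqref{eq:payoff}, and suppose that $x_t=(s_t,\omega_t)$ is a stationary ergodic process with law $\mu$, unaffected by actions. We extend $\mu$ to integer times. The sender still observes only what happens from period 1 on.

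\begin{definition}
A record passes the \emph{pattern test} $\cT^\star$ if, for every $k\ge0$, $w\in(A\times\Omega)^k$ and $a\in A$,
\[
\frac1T\sum_{k<t\le T}\one\big\{(a_i,\omega_i)_{t-k\le i<t}=w,\ a_t=a\big\}(\delta_{\omega_t}-f_t)\to0.
\]
\end{definition}

Under a Bayesian law these are countably many averages of bounded martingale differences, so $\cT^\star$ is a test. The conditions with $k=0$ require calibration, with periods grouped by the recommended action.

Let $\mathcal J(\mu)$ be the set of stationary laws $J$ of $(s_t,a_t,\omega_t)_{t\in\mathbb Z}$ such that:
\begin{enumerate}
\item[(J1)] the law of $(s_t,\omega_t)_{t\in\mathbb Z}$ is $\mu$;
\item[(J2)] given $(s_{\le0},\omega_{<0})$, the pair $(\omega_0,s_1)$ is independent of $a_{\le0}$;
\item[(J3)] almost surely, $a_0$ is a best response to $J(\omega_0=\cdot\mid a_{\le0},\omega_{<0})$.
\end{enumerate}
Condition (J2) says that recommendations use only the sender's information, and (J3) is obedience. Given $\mu$, all three are linear constraints on $J$. They are met by recommending a best response to $p^\infty_t:=\mu(\omega_t=\cdot\mid\omega_{t-1},\omega_{t-2},\dots)$. Define
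\[
V(\mu):=\sup_{J\in\mathcal J(\mu)}\E_J[u_S(\omega_0,a_0)].
\]

\begin{theorem}\label{thm:stat}
For every stationary ergodic $\mu$ and all $u_S,u_R$,
\[
\min_{\cT}U(\cT,\mu)=U(\cT^\star,\mu)=\Per(\delta_\mu)=V(\mu).
\]
\end{theorem}

\begin{proof}[Proof sketch]
If the sender passes $\cT^\star$ and earns a positive payoff, then almost surely every limit of the empirical frequencies of play lies in $\mathcal J(\mu)$. This bounds her payoff by $V(\mu)$. Conversely, she can imitate any $J\in\mathcal J(\mu)$ on long blocks. Earlier blocks may reveal information that undermines obedience, but an entropy bound shows that its effect per period vanishes as the blocks grow. The result is a Bayesian scheme that earns $V(\mu)$ against every test.
\end{proof}

Suppose there are no private signals, and let $\hat u_S(p)=\max\{u_S(p,a):R(p,a)=0\}$. By (J2), the belief in (J3) equals $p_0^\infty$, so
\[
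V(\mu)=\E[\hat u_S(p_0^\infty)].
\]
In the model of \citet{JP}, the law of $p_0^\infty$ is the long-run distribution of truthful forecasts (see the proof of their Lemma~2). Hence $V(\mu)$ is the truthful payoff. The pattern test makes truthful forecasting optimal for every stationary ergodic process they consider and for all stage payoffs.

\subsection{Application: an analyst on commission}

Return to Example~\ref{ex:market}, with $A=\{0,1\}$, $u_S(\omega,a)=a$ and $u_R(\omega,a)=\one\{a=\omega\}$. An analyst who knows only the Markov chain earns $1/2$ against the pattern test, by the preceding formula.

Now let her observe the current state, so $s_t=\omega_t$. After a bad market, a good one has probability $0.2$. By (J3), at least half of the recommendations to invest made at such times must be correct, so they have probability at most $0.4$. Hence $V(\mu)\le\frac12\cdot1+\frac12\cdot0.4=0.7$. This bound is attained. After a good market she always recommends investing. After a bad one she does so whenever the current state is good, and with probability $1/4$ when it is bad.

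\begin{table}[ht]
\centering
\caption{The analyst's long-run payoff.}\label{tab:analyst}
\begin{tabular}{l|ccc}
 & Truthful & Optimal test & Calibration\\ \hline
Knows the process & $0.5$ & $0.5$ & $1$\\
Also observes the state & $0.5$ & $0.7$ & $1$
\end{tabular}
\end{table}

Calibration gives the two analysts in Table~\ref{tab:analyst} the same payoff. An optimal test removes the whole gain of the first. The second keeps a gain of $0.2$, which comes from information that the receiver cannot recover from past data.

\section{Testing with a deadline}\label{sec:finite}

The connection with persuasion also holds in finite samples, with an error that does not depend on the family of environments. Fix a horizon $T$. Suppose $\Phi$ depends only on $\theta$ and the first $T$ periods, and changes by at most $\frac KT\sum_{t\le T}\|f_t-f'_t\|$ when the forecasts $f$ are replaced by $f'$. A \emph{level-$\alpha$ test} is a Borel set of $T$-period records that has probability at least $1-\alpha$ under every Bayesian law.

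\begin{proposition}\label{prop:finite}
Let $\alpha\in(0,1)$ and let $b$ be bounded and Borel. If a level-$\alpha$ test satisfies $U(\cT,\cdot)\le b$, then $\Per(\pi)\le\int b\,d\pi+\alpha$ for every $\pi$. Conversely, if $\Per(\pi)\le\int b\,d\pi$ for every $\pi$, then some level-$\alpha$ test satisfies
\[
U(\cT,\theta)\le b(\theta)+K\Big(\sqrt{\frac{2\log(1/\alpha)}T}+\frac6T\Big)\qquad\text{for every }\theta.
\]
\end{proposition}

Theorem~\ref{thm:main} does not follow by letting $T$ grow, because the worst prior changes with $T$. For example, let $\Theta$ be the set of periodic binary sequences. For each $T$, some prior makes the first $T$ states independent and uniform. The constant forecast $1/2$ is then Bayesian up to the deadline, and it is far from the truth in every period. Yet $\Theta$ is countable and hence learnable \citep{BD}, so truthfulness is enforceable in the long run.

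\section{Related Literature}\label{sec:lit}

\textbf{Persuasion and forecasting:} The closest work is \citet{JP}, from which we take the question and the link between testing and persuasion. They fix the test and charge a cost in each period of failure. We optimize over tests, evaluate payoffs along each path, and let failure forfeit the payoff. \citet{GS} obtain the commitment payoff of \citet{KG} in a static model with a high cost of miscalibration. Our benchmark is a dynamic persuasion problem in the tradition of \citet{Ely} and \citet{RSV}, with past states observed. \citet{IXZ} study Markov persuasion when receivers see all or none of the history, and the values $0.7$ and $1$ in Table~\ref{tab:analyst} correspond to these two cases. Condition (iii) of Theorem~\ref{thm:main} resembles the description by \citet{AM} of the vector payoffs that an uninformed player can guarantee, and the price functions of \citet{DM}.

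\medskip
\textbf{Testing experts:} Most of this literature asks whether an ignorant expert who wants only to pass can do so. She can pass calibration \citep{FV} and, more generally, tests that use only the forecasts made along the realized path \citep{Sandroni,VS,OS08,Shmaya}. The last step in our proof of Theorem~\ref{thm:honest} is the defensive forecasting argument of \citet{VS}. Ignorance can be detected by asking for a full theory \citep{DF,OS09} or by restricting the admissible theories \citep{ASSW,Pomatto}. \citet{Pomatto} shows that likelihood-ratio tests against an outside Bayesian observer are optimal for that screening problem. Our sender is informed and cares about what she reports, and our rival conditions on her reports, as in the calibeating of \citet{FH}. \citet{KLS} relate merging to calibration with history-dependent checking rules, of which the pattern test is an instance. \citet{PAS} relate merging to the screening of experts. \citet{OP} study contracts with experts, and \citet{HQYZ} and \citet{GHHUW} study truthfulness for a forecaster who minimizes a calibration score.

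\medskip
\textbf{Hypothesis testing and prediction:} Convex duality describes when two hypotheses can be separated with uniform power \citep{LRR}, and Proposition~\ref{prop:finite} is an argument of this type. \citet{Ramdas} characterizes sequential testability for i.i.d.\ observations. For general infinite-horizon laws, separating two orthogonal convex families by a single set is delicate \citep{Talagrand}. The polynomial slack in Lemma~\ref{lem:frostman} avoids this problem. Its proof borrows the extraction of compact subsets from analytic sets of \citet{Davies}, the duality proof of Frostman's lemma of \citet{Howroyd}, and the description of dimension through martingales of \citet{Lutz}. Learnable families of processes are studied by \citet{Ryabko}.

\section{Conclusion}\label{sec:conc}

A receiver who must accept honest experts can hold a biased sender to the payoffs of dynamic persuasion, and no lower. This holds without stationarity, with private information, and with feedback from actions to states. Testing can force truthfulness exactly when the truth could be learned without the expert. Under stationarity, a single refinement of calibration is optimal.

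Two questions remain open. Our general test is not constructive, and we do not know what a receiver with limited computation can enforce. We have also required the test to pass every honest expert. A receiver who is willing to dismiss honest but poorly informed experts can do more, and his best tests remain to be characterized.

\appendix

\section{Omitted Results and Proofs}\label{sec:proofs}

We use three standard results. First, averages of bounded martingale differences converge to zero almost surely; we call this the martingale strong law. Second, a Borel map from a standard Borel space to a separable metric space is continuous for some Polish topology generating the Borel sets, and every nonempty Polish space is a continuous image of $\N^\N$ \citep[Theorems 13.11 and 7.9]{Kechris}. Third, let $C$ be a compact convex subset of a Hausdorff topological vector space and let $D$ be convex. If $h:C\times D\to\mathbb R$ is concave and upper semicontinuous in its first argument and convex in its second, then $\max_C\inf_Dh=\inf_D\max_Ch$ \citep{Fan}.

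\subsection{Proof of Lemma~\ref{lem:frostman}}

Give the subprobability measures on $X$ the weak topology. By the second result above, we may assume that $Z=\N^\N$ and that $z\mapsto(\nu_z,b(z))$ is continuous. Indeed, (a) passes to the original space by surjectivity, and (b) by pushing $\zeta$ forward.

Let $\cW$ be the convex cone of nonnegative functions $W$ on finite rounded records such that
\[
\sum_\omega g(\omega)W(h,a,g,\omega)=W(h)
\]
for every $t$, every rounded record $h$ of length $t-1$, and all $a\in A$, $g\in G_t$. Write $W_T$ for the value after $T$ periods, regarded as a continuous function on $X$. The cone contains the nonnegative constants and every $L^r$. Conversely, if $W\in\cW$ is strictly positive, then $W/W_0=L^r$ for the rival $r_t(\omega)=g(\omega)W(h,a,g,\omega)/W(h)$.

The grids are finite and their elements have full support, so $W_T$ is at most $W_0$ times a constant depending only on $T$. Hence $\cW(\delta):=\{W\in\cW:W_0\le\delta\}$ is sequentially compact under pointwise convergence. Also, $\cW$ is closed under countable sums with summable initial values.

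For $\beta\in[2,3]$, $\delta\in(0,1]$ and nonempty $E\subseteq Z$, define
\begin{gather*}
\Gamma_\beta(W):=\sum_{T\ge1}T^{-\beta}W_T,\qquad
H_\beta(z,W):=\int\big(1-\Gamma_\beta(W)\big)^+d\nu_z-b(z),\\
c(E;\beta,\delta):=\inf_{W\in\cW(\delta)}\ \sup_{z\in E}H_\beta(z,W).
\end{gather*}
The function $H_\beta(z,W)$ is convex in $W$ and nondecreasing in $\beta$. It is upper semicontinuous in $z$, because its integrand is a decreasing limit of continuous functions on $X$.

\medskip
\emph{Step 1: if $c(Z;2,\delta)\le0$ for every $\delta\in(0,1]$, then (a) holds.}
Choose $W^n\in\cW(4^{-n})$ with $\sup_zH_2(z,W^n)\le1/n$, and put $W=1+\sum_n2^nW^n\in\cW$. On the event $\{\sup_TW_T<\infty\}$ we have $\Gamma_2(W)<\infty$, so $\Gamma_2(W^n)\le2^{-n}\Gamma_2(W)\to0$. By Fatou's lemma, for every $z$,
\[
\nu_z\Big(\sup_TW_T<\infty\Big)\le\liminf_n\int\big(1-\Gamma_2(W^n)\big)^+d\nu_z\le b(z).
\]
The rival with $L^r=W/W_0$ satisfies (a).

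\medskip
\emph{Step 2: if $E_n$ increases to $E$, $\beta<\beta'$ and $\delta'<\delta$, then}
\begin{equation}\label{eq:increasing}
c(E;\beta,\delta)\le\sup_nc(E_n;\beta',\delta').
\end{equation}
Let $v$ exceed the right side. Choose $W^n\in\cW(\delta')$ with $H_{\beta'}(z,W^n)\le v$ for all $z\in E_n$, and let $W^\infty\in\cW(\delta')$ be the limit of a subsequence. Put $\kappa=(\delta-\delta')/2$. For each $j\ge1$, choose an integer $M_j$ with $M_j^{\beta-\beta'}\le\kappa2^{-j}$. There are finitely many rounded records of length at most $M_j$, so we can choose $n_j\ge j$ with $W_T^{n_j}\le W_T^\infty+\kappa$ for all $T\le M_j$. Set
\[
W:=W^\infty+\kappa+\kappa\sum_{j\ge1}2^{-j}W^{n_j}.
\]
Then $W\in\cW$ and $W_0\le\delta'+2\kappa=\delta$. For every $j$ and $T\geq 1$,
\[
T^{-\beta'}W_T^{n_j}\le T^{-\beta}W_T.
\]
For $T\le M_j$ this follows from $W_T^{n_j}\le W^\infty_T+\kappa$. For $T>M_j$ it follows from $T^{\beta-\beta'}\le\kappa2^{-j}$. Summing over $T$ gives $\Gamma_\beta(W)\ge\Gamma_{\beta'}(W^{n_j})$. Hence $H_\beta(z,W)\le v$ on every $E_{n_j}$, and thus on $E$. This proves \eqref{eq:increasing}.

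\medskip
\emph{Step 3: reduction to a compact set.}
Suppose (a) fails. By Step 1, there are $\delta\in(0,1]$ and $\eta>0$ with $c(Z;2,\delta)>\eta$. Let $\beta_k=3-2^{-k}$ and $\delta_k=\delta(1+2^{-k})/2$ for $k\ge0$. Starting from $E_0=Z$, apply \eqref{eq:increasing} repeatedly to choose integers $m_k$ such that the sets $E_k=\{z\in E_{k-1}:z_k\le m_k\}$ satisfy
\[
c(E_k;\beta_k,\delta_k)>\eta\qquad\text{for every }k.
\]
The set $E_\infty=\bigcap_kE_k$ is compact. Fix $W\in\cW(\delta/2)$. For each $k$ there is $z^k\in E_k$ with $H_3(z^k,W)\ge H_{\beta_k}(z^k,W)>\eta$. The $i$th coordinate of $z^k$ is at most $m_i$ once $k\ge i$, so a subsequence converges to a point of $E_\infty$. By upper semicontinuity,
\[
\max_{z\in E_\infty}H_3(z,W)\ge\eta\qquad\text{for every }W\in\cW(\delta/2).
\]

\medskip
\emph{Step 4: minimax.}
Apply Fan's theorem to $(\zeta,W)\mapsto\int H_3(z,W)\,d\zeta(z)$ on $\Delta(E_\infty)\times\cW(\delta/2)$. It gives one $\zeta$ with $\int H_3(z,W)\,d\zeta\ge\eta$ for all $W\in\cW(\delta/2)$. Given a rival $r$, take $W=(\delta/2)L^r$. The function $(1-\Gamma_3(W))^+$ is at most one, and it vanishes unless $L_T^r=O(T^3)$. Therefore
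\[
\int\nu_z\big(L^r_T=O(T^3)\big)\,d\zeta\ge\int b\,d\zeta+\eta,
\]
which is (b). \qed

\subsection{Lemma~\ref{lem:posterior}}

Given a scheme $\zeta$, its \emph{posterior rival} is
\[
q_t:=\Prob_\zeta(\omega_t=\cdot\mid a_{\le t},g_{\le t},\omega_{<t}),
\]
defined arbitrarily after histories of probability zero. Let $\Phi^q$ denote the payoff evaluated with $(q_t)$ in place of $(f_t)$.

\begin{lemma}\label{lem:posterior}
Let $\zeta$ be a scheme with marginal $\pi$ and posterior rival $q$. Then $\E_\zeta[\Phi^q]\le\Per(\pi)$. Moreover, $\Prob_\zeta$-almost surely,
\begin{equation}\label{eq:hellinger}
\sum_{t\le T}\|q_t-g_t\|^2\le4\log L_T^q+O(1).
\end{equation}
\end{lemma}

\begin{proof}
Given $\sigma$, let $\sigma'$ make the same recommendations and announce $q_t$, computed from the rounded record that $\sigma$ would have produced. The map $\sigma\mapsto\sigma'$ is Borel. It sends $\zeta$ to a scheme $\zeta'$ with marginal $\pi$ and the same joint law of environment, signals, actions and states. The history $(a_{\le t},q_{\le t},\omega_{<t})$ is a function of $(a_{\le t},g_{\le t},\omega_{<t})$ and includes $q_t$. By iterated expectations, $\zeta'$ is Bayesian. Thus $\E_\zeta[\Phi^q]=\E_{\zeta'}[\Phi]\le\Per(\pi)$.

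Next let $B_t=\sum_\omega\sqrt{q_t(\omega)g_t(\omega)}\in(0,1]$. By Cauchy--Schwarz,
\[
\|q_t-g_t\|^2\le(2-2B_t)(2+2B_t)\le8(1-B_t)\le-8\log B_t.
\]
Almost surely $q_t(\omega_t)>0$, and the conditional mean of $\sqrt{g_t(\omega_t)/q_t(\omega_t)}$ given $(a_{\le t},g_{\le t},\omega_{<t})$ is $B_t$. Hence $(L^q_T)^{-1/2}/\prod_{t\le T}B_t$ is a nonnegative martingale, and so it is almost surely bounded. Taking logarithms gives $-\sum_{t\le T}\log B_t\le\frac12\log L_T^q+O(1)$, which proves \eqref{eq:hellinger}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Clearly (ii) implies (i). Suppose (i) holds, and let $\zeta$ be a Bayesian scheme with marginal $\pi$. It passes $\cT$ almost surely, so
\[
\E_\zeta[\Phi]=\int\E_{\theta,\sigma}[\Phi\one_{\cT}]\,d\zeta(\theta,\sigma)\le\int b\,d\pi.
\]
This gives (iii).

Finally, suppose (ii) fails. Let $Z=\Theta\times\Sigma$ and $b(\theta,\sigma)=b(\theta)$. For Borel $B\subseteq X$, put
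\[
\nu_{\theta,\sigma}(B):=\E_{\theta,\sigma}\big[\Phi\,\one\{(a_t,g_t,\omega_t)_{t\ge1}\in B\}\big].
\]
This is Borel in $(\theta,\sigma)$, since the law of play is a Borel kernel and $\Phi$ is Borel. Alternative (a) of Lemma~\ref{lem:frostman} is exactly (ii), so some scheme $\zeta$ satisfies (b). Let $\pi$ be its marginal and $q$ its posterior rival.

Almost surely on the event $\{L^q_T=O(T^3)\}$, inequalities \eqref{eq:hellinger} and \eqref{eq:round} give $\sum_{t\le T}\|q_t-f_t\|^2=O(\log T)$. On this event $\frac1T\sum_{t\le T}\|q_t-f_t\|\to0$, so $\Phi^q=\Phi$ by Definition~\ref{def:longrun}. Since $\Phi^q\ge0$, Lemma~\ref{lem:posterior} and (b) yield
\[
\Per(\pi)\ge\E_\zeta[\Phi^q]\ge\E_\zeta\big[\Phi\,\one\{L_T^q=O(T^3)\}\big]>\int b\,d\pi.
\]
Thus (iii) fails. \qed

\subsection{Proof of Theorem~\ref{thm:honest}}

The function $\Phi=d(f,p)$ is a long-run payoff. By Theorem~\ref{thm:main}, the left side equals $v:=\sup_\pi\Per(\pi)$ and is attained by some likelihood-ratio test $\cT_r$.

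We first show that every predictor $\rho$ has $\sup_\theta\E_\theta[d(\rho,p)]\ge v$. Fix a Bayesian scheme. We have
\[
\|\rho_t-p_t\|_2^2-\|f_t-p_t\|_2^2-\|\rho_t-f_t\|_2^2
=2\langle\rho_t-f_t,f_t-\delta_{\omega_t}\rangle+2\langle\rho_t-f_t,\delta_{\omega_t}-p_t\rangle.
\]
The first term on the right is a martingale difference for the filtration generated by $(f_{\le t},\omega_{<t})$. The second is one for the filtration generated by $(\theta,\sigma,s_{\le t},\omega_{<t})$. The martingale strong law gives $d(f,p)\le d(\rho,p)$ almost surely. Taking expectations and the supremum over Bayesian schemes proves the claim.

We now construct a predictor that attains $v$. Fix a rounded record $h$ of length $t-1$. Consider the finite zero-sum game in which a forecaster chooses $g\in G_t$, nature chooses $\omega$, and the forecaster pays $r_t(\omega\mid h,g)/g(\omega)$. If nature mixes according to $f$, the choice $g=\gamma_t(f)$ costs at most $1+2^{-t}$ in expectation, by \eqref{eq:round}. By the minimax theorem, some lottery over $G_t$ costs at most $1+2^{-t}$ against every $\omega$.

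Let the forecaster draw $g_t$ from this lottery in each period and announce a forecast that rounds to it. This defines a mixed strategy $\lambda\in\Delta(\Sigma)$ that ignores both $\theta$ and the signals. Along every fixed sequence of states, $L_T^r/\prod_{t\le T}(1+2^{-t})$ is a nonnegative supermartingale with respect to her randomization. Hence she passes $\cT_r$ almost surely.

Write $f^\sigma_t$ for the forecast of $\sigma$, and let $\rho_t=\int f_t^\sigma\,d\lambda(\sigma)$, which is a function of $\omega_{<t}$. By convexity and the reverse Fatou lemma, $d(\rho,p)\le\int d(f^\sigma,p)\,d\lambda(\sigma)$ on every path. As $|A|=1$, the law of signals and states does not depend on $\sigma$. Therefore, for every $\theta$,
\[
\E_\theta[d(\rho,p)]\le\int\E_{\theta,\sigma}\big[d(f,p)\one_{\cT_r}\big]\,d\lambda(\sigma)\le v.
\]
This proves the identity, with both minima attained. The last assertion of the theorem is the case $v=0$. \qed

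\subsection{Proof of Theorem~\ref{thm:stat}}

Every test satisfies $U(\cT,\mu)\ge\Per(\delta_\mu)$. It therefore suffices to prove $U(\cT^\star,\mu)\le V(\mu)$ and $\Per(\delta_\mu)\ge V(\mu)$. We write $y_{i:j}$ for $(y_i,\dots,y_j)$. Subscripts $\le t$ and $<t$ refer here to the infinite past.

\medskip
\emph{Upper bound.}
Fix a pure strategy. Let $\chi_t=(\omega_t,s_{t+1})$, and define
\[
k_t=\mu(\chi_t=\cdot\mid x_{<t},s_t),\qquad k_t^n=\mu(\chi_t=\cdot\mid x_{t-n:t-1},s_t).
\]
By martingale convergence, $e_n:=\E\|k_0-k_0^n\|\to0$. Let $I_t$ be the indicator that $(s_{t-l:t},a_{t-l:t},\omega_{t-l:t-1})$ equals a given pattern, with $I_t=0$ for $1\le t\le l$ in the actual play. By the ergodic theorem and the martingale strong law, the following hold almost surely, for all $n$ and all patterns. The empirical frequencies of finite blocks of $x$ converge to their $\mu$-probabilities, and
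\begin{equation}\label{eq:generic}
\frac1T\sum_{t=1}^T\|k_t-k_t^n\|\to e_n,\qquad
\frac1T\sum_{t=1}^TI_t(\delta_{\chi_t}-k_t)\to0.
\end{equation}

Take a path with these properties on which the sender passes $\cT^\star$ and the averages of $R(f_t,a_t)$ tend to zero. Choose a sequence of horizons along which the frequencies of all finite blocks of $(s,a,\omega)$ converge. The limits define a stationary law $J$ that satisfies (J1).

Since $k^n_t$ depends on a finite block, \eqref{eq:generic} gives $\|\E_J[I_0(\delta_{\chi_0}-k_0^n)]\|\le e_n$. By (J1), $\E_J\|k_0-k_0^n\|=e_n$. Letting $n\to\infty$ gives $\E_J[I_0(\delta_{\chi_0}-k_0)]=0$ for every pattern. Thus $k_0$ is the conditional law of $\chi_0$ given $(s_{\le0},a_{\le0},\omega_{<0})$, which is (J2).

Now let $I'_t$ be any indicator in the definition of $\cT^\star$, and let $a'\in A$. Passing the test implies
\[
\frac1T\sum_{t}I'_t\big(u_R(\omega_t,a')-u_R(\omega_t,a_t)\big)
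=\frac1T\sum_{t}I'_t\big(u_R(f_t,a')-u_R(f_t,a_t)\big)+o(1).
\]
The right side is at most $\frac1T\sum_{t=1}^TR(f_t,a_t)+o(1)\to0$. Hence $\E_J[I'_0(u_R(\omega_0,a')-u_R(\omega_0,a_0))]\le0$. So $a_0$ is a best response given $(a_{-l:0},\omega_{-l:-1})$ for every $l$, and martingale convergence gives (J3). On this path, therefore, $\Phi\le\E_J[u_S(\omega_0,a_0)]\le V(\mu)$. On almost every other path $\Phi\one_{\cT^\star}=0$.

\medskip
\emph{Lower bound, Step 1: a rule for one block.}
Fix $J\in\mathcal J(\mu)$ and $m\geq 1$. For a law $Q$ of $(x_{\le m},a_{1:m})$, define
\[
\ell_i^Q:=R\big(Q(\omega_i=\cdot\mid x_{\le0},a_{1:i},\omega_{1:i-1}),a_i\big),\qquad
\ell(Q):=\frac1m\sum_{i=1}^m\E_Q[\ell_i^Q].
\]
This is the average loss from obedience for a receiver who is told all signals and states before the block. Each $\E_Q[\ell^Q_i]$ is the supremum of $\E_Q[u_R(\omega_i,a')-u_R(\omega_i,a_i)]$ over measurable choices $a'=a'(x_{\le0},a_{1:i},\omega_{1:i-1})$. Hence $\ell$ is continuous in total variation.

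We claim that $\ell(J)\to0$ as $m\to\infty$. By (J3) and iterated expectations, $a_i$ is a best response to $J(\omega_i=\cdot\mid a_{1:i},\omega_{1:i-1})$. The function $R(\cdot,a)$ is $1$-Lipschitz. Put $y_t=(s_t,a_t,\omega_t)$, and write $\mathsf I$ and $\mathsf H$ for mutual information and entropy under $J$. Pinsker's inequality, Jensen's inequality and the chain rule give
\[
\ell(J)^2\le\frac2m\sum_{i=1}^m\mathsf I(\omega_i;x_{\le0}\mid a_{1:i},\omega_{1:i-1})
\le\frac2m\mathsf I(y_{1:m};y_{\le0})
=2\Big(\frac{\mathsf H(y_{1:m})}m-\mathsf H(y_1\mid y_{\le0})\Big).
\]
The right side tends to zero, because $y$ is stationary with a finite alphabet.

Next we remove the dependence on the infinite past. Let
\[
\kappa_i=J(a_i=\cdot\mid x_{<i},s_i,a_{1:i-1}),\qquad
\kappa_i^n=J(a_i=\cdot\mid x_{-n:i-1},s_i,a_{1:i-1}),
\]
with arbitrary values after null histories. By (J1) and (J2), the $J$-law of $(x_{\le m},a_{1:m})$ has density $\prod_i\kappa_i(a_i)$ with respect to $\mu$ times counting measure. Let $Q^n$ have density $\prod_i\kappa_i^n(a_i)$. It is the law obtained when the sender draws her recommendations from the kernels $\kappa_i^n$. By martingale convergence, the second density converges to the first almost everywhere on the set where the first is positive. Both integrate to one, so $Q^n$ converges to the $J$-law in total variation.

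For each $j\ge1$ we can therefore choose $J$, then $m_j\ge j$, and then $n_j$, so that the resulting law $Q_j$ satisfies
\[
\frac1{m_j}\sum_{i=1}^{m_j}\E_{Q_j}[u_S(\omega_i,a_i)]\ge V(\mu)-\frac1j,\qquad \ell(Q_j)\le\frac1j.
\]
Call the corresponding kernels \emph{rule $j$}.

\medskip
\emph{Step 2: repeating and concatenating the rules.}
For each $j$, let $(c^j_t)_{t\in\mathbb Z}$ be a stationary Markov chain on $\{0,\dots,m_j\}$. It moves from $i<m_j$ to $i+1$, and from $m_j$ to $0$ or $1$ with equal probabilities. It is irreducible and aperiodic. State $0$ has probability $1/(2m_j+1)$ and the other states are equally likely. Let $(\xi_t)$ be i.i.d.\ uniform variables. Take these chains, $\xi$ and $x$ to be mutually independent. The process $(x,c^j,\xi)$ is ergodic, being the product of an ergodic process and a mixing one.

Define $a_t^j$ as follows. If $c_t^j=i\ge1$, use $\xi_t$ to draw the $i$th recommendation of rule $j$, shifted to the block that begins in period $t-i+1$. Let $\lambda_t^j$ be the variable $\ell_i^{Q_j}$ shifted in the same way. If $c_t^j=0$, take a fixed action and put $\lambda_t^j=1$. The sequences $u_S(\omega_t,a_t^j)$ and $\lambda_t^j$ are stationary and ergodic. Their means are at least $V(\mu)-2/j$ and at most $2/j$, respectively.

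By the ergodic theorem, choose $N_j\ge j(m_j+n_j+1)$ with $N_{j+1}\ge2N_j$ and with the following property. With probability at least $1-2^{-j}$, the averages of both sequences over periods $1,\dots,T$ are within $1/j$ of their means for all $T\ge N_j$. By Borel--Cantelli, almost surely this holds for all large $j$.

The sender recommends $a_t=a_t^j$ for $N_j<t\le N_{j+1}$, and a fixed action for $t\le N_1$. This uses no observation from before period 1. Put $\lambda_t=\lambda_t^j$ for $N_j<t\le N_{j+1}$, and $\lambda_t=1$ for $t\le N_1$. For large $j$ and $N_j<T\le N_{j+1}$, the sum of either sequence over $(N_j,T]$ differs from $T-N_j$ times its mean by at most $2T/j$. Since the $N_j$ grow geometrically, these errors add up to $o(T)$. Thus, almost surely,
\begin{equation}\label{eq:concat}
\liminf_T\frac1T\sum_{t=1}^Tu_S(\omega_t,a_t)\ge V(\mu),\qquad\frac1T\sum_{t=1}^T\lambda_t\to0.
\end{equation}

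\medskip
\emph{Step 3: forecasts and obedience.}
The sender announces $f_t=\Prob(\omega_t=\cdot\mid a_{1:t},\omega_{1:t-1})$, so the scheme is Bayesian. Let $a'_t$ be a best response to $f_t$, chosen by a fixed rule, and put $D_t=u_R(\omega_t,a'_t)-u_R(\omega_t,a_t)$. Then
\[
\E[D_t\mid a_{1:t},\omega_{1:t-1}]=R(f_t,a_t).
\]
For $N_j<t\le N_{j+1}$, let $\tau_t=\max\{N_j,\,t-\max(c_t^j,1)\}$. This sequence is nondecreasing and $\tau_t<t$. Let $\mathcal G_t$ be generated by all the chains $c^j$, by $(x_i,\xi_i)_{i\le\tau_t}$, and by $(a_{1:t},\omega_{1:t-1})$. These $\sigma$-fields increase with $t$, and $D_t$ is $\mathcal G_{t+1}$-measurable.

Suppose $N_j+m_j<t\le N_{j+1}$ and $c_t^j\ge1$. The current block then began in period $\tau_t+1$ and has followed rule $j$ throughout. Recommendations up to $\tau_t$ are functions of the chains and of $(x_i,\xi_i)_{i\le\tau_t}$. Conditional on the chains, $\xi_{\le\tau_t}$ is independent of $x$ and of the randomization in the current block. Hence the law of $\omega_t$ given $\mathcal G_t$ is the belief used to define $\lambda_t$, and $\E[D_t\mid\mathcal G_t]\le\lambda_t$. The same inequality is trivial when $c_t^j=0$.

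The remaining periods have density zero, since $m_j\le N_j/j$. Applying the martingale strong law in each of the two filtrations, we obtain almost surely
\[
\frac1T\sum_{t=1}^TR(f_t,a_t)=\frac1T\sum_{t=1}^TD_t+o(1)\le\frac1T\sum_{t=1}^T\lambda_t+o(1)\to0.
\]
With \eqref{eq:concat}, this shows that $\Phi\ge V(\mu)$ almost surely. Hence $\Per(\delta_\mu)\ge V(\mu)$. \qed

\subsection{Proof of Proposition~\ref{prop:finite}}

A Bayesian scheme satisfies $\E_\zeta[\Phi]\le\E_\zeta[\Phi\one_{\cT}]+\alpha$ for every level-$\alpha$ test. This proves the first claim.

For the converse, let $\Lambda$ be the set of rules that choose $\lambda_t\in[-1,1]^\Omega$ as a function of $(a_{\le t},g_{\le t},\omega_{<t})$, for $t\le T$. It is a finite-dimensional compact convex set. Put
\[
M_t^\lambda=\sum_{i=1}^t\langle\lambda_i,\delta_{\omega_i}-f_i\rangle.
\]
Let $\zeta$ be a finitely supported scheme with marginal $\pi$ and posterior rival $q$. Take $\lambda_t$ to be the coordinatewise sign of $q_t-g_t$. Since $\sum_t\|f_t-g_t\|\le2$,
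\[
\E_\zeta[M_T^\lambda]\ge\sum_{t\le T}\E_\zeta\|q_t-f_t\|-4.
\]
The first part of Lemma~\ref{lem:posterior} does not use Definition~\ref{def:longrun}. Together with the Lipschitz assumption, it gives
\[
\E_\zeta\Big[\Phi-\frac KTM_T^\lambda\Big]\le\E_\zeta[\Phi^q]+\frac{4K}T\le\int b\,d\pi+\frac{4K}T.
\]
The left side is affine in $\zeta$, and affine and continuous in $\lambda$. By Fan's theorem, a single $\lambda\in\Lambda$ satisfies
\begin{equation}\label{eq:lagrange}
\E_{\theta,\sigma}\Big[\Phi-\frac KTM_T^\lambda\Big]\le b(\theta)+\frac{4K}T\qquad\text{for all }\theta,\sigma.
\end{equation}

Let $B=\sqrt{2T\log(1/\alpha)}$ and $\cT=\{\max_{t\le T}M_t^\lambda\le B\}$. Under a Bayesian law, given the past and $(a_t,f_t)$, the next increment of $M^\lambda$ has mean zero and lies in an interval of length at most $2$. The maximal Azuma--Hoeffding inequality bounds the probability of failure by $e^{-B^2/(2T)}=\alpha$.

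Fix $\theta$ and $\sigma$. Let $\sigma'$ follow $\sigma$ until $M^\lambda$ first exceeds $B$, and forecast truthfully afterwards. The two strategies give the same expectation to $\Phi\one_{\cT}$. Under $\sigma'$, the sum is at most $B+2$ when it first exceeds $B$, and its later increments have mean zero. Hence $\E_{\theta,\sigma'}[M_T^\lambda]\le B+2$. By \eqref{eq:lagrange},
\[
\E_{\theta,\sigma}[\Phi\one_{\cT}]\le\E_{\theta,\sigma'}[\Phi]\le b(\theta)+\frac{K(B+6)}T,
\]
as required. \qed

\end{document}
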